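\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Dt}{\mathcal{D}^{(t)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sampling diffusion distances at all diffusion times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffusion distances compare the points of a changing data set through $t$
steps of a random walk. Coifman and Hirn showed that, for fixed $t$ and
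smooth kernels bounded from below, they can be approximated from $n$ random
samples. We determine how the error depends on $t$. For bounded measurable
kernels with degrees bounded from below, on any probability space, it is of
order $\sqrt{t/n}$, and no estimator does better. If the graph has no
bottlenecks, the error does not grow with $t$ at all. For kernels of
bandwidth $\eps$ on a $d$-dimensional space it is then $(n\eps^d)^{-1/2}$ on
the natural scale, up to logarithms. As an application, the best known sup
norm rate for approximating the heat semigroup of a uniformly sampled
manifold by the graph random walk improves from $n^{-2/(d+6)}$ to
$n^{-2/(d+4)}$, up to logarithms. The heat kernel is recovered at the same
rate.
\end{abstract}

\section{Introduction}

In this paper we ask for how long a diffusion on a randomly sampled graph
remains faithful to the diffusion on the underlying data set. The setting is
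that of Coifman and Hirn \cite{CH}. A space $X$ carries a family of kernels
$k_\alpha$, one for each value of a parameter $\alpha \in \I$. Extending the
diffusion maps of \cite{CL}, they define a distance between points observed
at different parameters, and a global distance between the corresponding
graphs. Both depend on a diffusion time $t$, and in practice both are
computed from $n$ samples.

Their sampling theorems \cite[Theorems 5.1 and 5.2]{CH} bound the two errors
by $C(\alpha,\beta,d,t)\sqrt{\tau/n}$ with probability $1-2e^{-\tau}$. They
assume that $X$ is a domain in $\R^d$ and that the kernels are positive
definite, bounded from below, and $d+1$ times differentiable. The dependence
of the constant on $t$ and on the kernels is not determined. It matters in
applications. The change detection experiment in \cite{CH} works best as
$t \to \infty$. On a manifold, a kernel of bandwidth $\eps$ needs about
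$\eps^{-2}$ steps to see the global geometry, and $\eps$ shrinks as $n$ grows.

Let $K$ be the ratio between the largest value of the kernel and the
smallest degree. We prove the following.
\begin{enumerate}
\item With no smoothness, positive definiteness or spectral gap, both errors
are at most $CK\sqrt{t\tau/n}$, where $C$ is absolute. For the pointwise
distance this is minimax optimal in all four of $K$, $t$, $\tau$ and $n$
(Theorems \ref{thm:general} and \ref{thm:lower}).
\item If nearby points are joined by many short paths, the growth in $t$
disappears. The error, relative to the natural size of the distances, is
$\sqrt{K/n}$ up to logarithms (Theorem \ref{thm:uniform}). The same bound
holds for the powers of the transition matrix in the sup norm.
\item Under the hypotheses of \cite{CH}, their two bounds hold for all $t$
simultaneously, with a constant independent of $t$ (Theorem \ref{thm:below}).
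\end{enumerate}

The proofs in \cite{CH} rest on the reproducing kernel methods of
\cite{RBD}. For rough kernels, convergence of spectra goes back to
\cite{KG}, and convergence of random walks on dense graphs is studied in
\cite{PLC}. On manifolds, the heat kernel is reconstructed from eigenvectors
in \cite{DWW}, and heat kernel bounds for random geometric graphs appear in
\cite{GTG}. The work closest to ours is that of Cheng and Wu \cite{CW}. They
approximate the heat semigroup in the sup norm by powers of the Gaussian
transition matrix. Their sampling error at $t \approx \eps^{-2}$ is
$(n\eps^{d+2})^{-1/2}$ up to logarithms, as in the pointwise theory of
\cite{Singer}, and it grows with $t$. This gives the rate $n^{-2/(d+6)}$, the
best we know of for this problem. Our second result replaces their sampling
error by $(n\eps^d)^{-1/2}$ for all $t$. It gives the rate $n^{-2/(d+4)}$,
and it also covers heat kernel estimation by matrix powers, whose analysis is
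left open in \cite{CW}. For a fixed eigenpair, in $L^2$ and $H^1$ norms, the
exponent $2/(d+4)$ was obtained in \cite{GLV} using ideas from
homogenization. See \cite{AV,BP,Divol,Wahl} for further spectral results.

Several of our tools have earlier sources. The factor $\sqrt t$ comes from
summing one-step variances along the chain, an idea familiar in reinforcement
learning \cite{AMK}. The time-uniform bound uses a walk that alternates
between two samples, together with a stability lemma for reversible chains.
That lemma adapts the $L^p$ theory of elliptic operators with complex
coefficients \cite{CM,CD} and the analytic dependence of semigroups on their
coefficients \cite{AT}. It also uses the known passage from Ritt's resolvent
condition to bounds on powers \cite{ER}. Related stability results for
diffusions in $\R^d$ are in \cite{CQHZ}.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:theorems}
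states the sampling theorems. Section \ref{sec:applications} applies them to
kernels of small bandwidth, and Section \ref{sec:conclusion} lists what
remains open. The stability lemma is proved in Appendix \ref{app:stability}
and the sampling theorems in Appendix \ref{app:proofs}.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Notation}

Throughout, $(X,\mu)$ is a probability space, $x^{(1)},x^{(2)},\ldots$ are
i.i.d.\ with law $\mu$, and $\mu_n$ is the empirical measure of the first $n$
of them. For a measure $\sigma$ we write $\sigma f \triangleq \int f\,d\sigma$
and $\|f\|_\sigma \triangleq \|f\|_{L^2(\sigma)}$. The norm $\|f\|_\infty$ is
the supremum over all points. Positive constants $C,c$ may vary between
occurrences, and they are absolute unless we say otherwise. We always take
$\tau \geq 1$.

\subsection{Diffusion distances}

Let $k : X \times X \to [0,\infty)$ be bounded, symmetric and measurable. For
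a probability measure $\sigma$ on $X$, define the degree and the transition
operator by
\[
m_\sigma(x) \triangleq \int k(x,y)\,d\sigma(y), \qquad
P_\sigma f(x) \triangleq \frac{1}{m_\sigma(x)}\int k(x,y)f(y)\,d\sigma(y).
\]
For $t \in \N$ set
\[
q_\sigma^{(t)}(x,\cdot) \triangleq
P_\sigma^{t-1}\Big[\frac{k(x,\cdot)}{m_\sigma(x)m_\sigma(\cdot)}\Big], \qquad
a_\sigma^{(t)}(x,y) \triangleq \sqrt{m_\sigma(x)m_\sigma(y)}\,q_\sigma^{(t)}(x,y).
\]
The operator $P_\sigma$ preserves the measure $m_\sigma\sigma$ and is a
self-adjoint contraction on $L^2(m_\sigma\sigma)$. It also contracts the sup
norm. The symmetric function $q_\sigma^{(t)}$ is the kernel of $P_\sigma^t$
with respect to $m_\sigma\sigma$.

We omit the subscript when $\sigma=\mu$ and write $n$ when $\sigma=\mu_n$.
Thus $a_n^{(t)}(x^{(i)},x^{(j)}) = n\A^t[i,j]$, where $\A$ is the
symmetrically normalized kernel matrix of the sample. The empirical degrees
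are positive on all the events that we consider.

Given graphs $\Gamma_\alpha = (X,k_\alpha)$, $\alpha \in \I$, the pointwise
and global diffusion distances are
\[
D^{(t)}(x_\alpha,y_\beta) \triangleq
\big\|a_\alpha^{(t)}(x,\cdot)-a_\beta^{(t)}(y,\cdot)\big\|_\mu, \qquad
\Dt(\Gamma_\alpha,\Gamma_\beta)^2 \triangleq
\int D^{(t)}(x_\alpha,x_\beta)^2\,d\mu(x).
\]
Replacing $\mu$ by $\mu_n$ everywhere gives $D_n^{(t)}$ and $\Dt_n$. In
particular $\Dt_n = \|\A_\alpha^t-\A_\beta^t\|_{HS}$. These are the empirical
distances of \cite{CH}, with the squared norm on $\R^n$ in their definition
of $D_n^{(t)}$ read as an average. We fix $\alpha,\beta \in \I$ and abbreviate
the errors as
\[
E_{ij}(t) \triangleq \big|(D_n^{(t)}-D^{(t)})(x_\alpha^{(i)},x_\beta^{(j)})\big|,
\qquad
\mathcal{E}(t) \triangleq \big|(\Dt_n-\Dt)(\Gamma_\alpha,\Gamma_\beta)\big|.
\]

\section{Random sampling theorems}\label{sec:theorems}

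\subsection{General kernels}

Multiplying a kernel by a constant does not change the distances, so we
normalize the degrees.

\begin{assumption}\label{as:basic}
Each kernel $k=k_\alpha$ is symmetric and measurable, and satisfies
$0 \leq k \leq K$ and $m \geq 1$ everywhere.
\end{assumption}

Under this assumption $q^{(t)}(x,y) \leq K/m(x)$, since this holds for $t=1$
and $P$ contracts the sup norm. By symmetry,
\begin{equation}\label{eq:basic}
0 \leq a^{(t)} \leq K, \qquad
\|a^{(t)}(x,\cdot)\|_\mu^2 = a^{(2t)}(x,x) \leq K.
\end{equation}

\begin{theorem}\label{thm:general}
There are absolute constants $C_0,C$ with the following property. Suppose
that Assumption \ref{as:basic} holds and that $n \geq C_0K(\tau+\log n)$. Let
$t \in \N$ and $i,j \leq n$. Then, with probability at least $1-Ce^{-\tau}$,
\[
E_{ij}(t) \leq CK\sqrt{\frac{t\tau}{n}} \qquad\text{and}\qquad
\mathcal{E}(t) \leq CK\sqrt{\frac{t\tau}{n}}.
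\]
The first bound also holds conditionally on the values of $x^{(i)}$ and $x^{(j)}$.
\end{theorem}

Replacing $\tau$ by $\tau+2\log n$ covers all pairs $i,j$ at once. The next
theorem shows that the bound cannot be improved until it reaches $\sqrt K$,
the largest possible order of the distance itself. This is so even for
estimators that know $X$ and the kernels.

\begin{theorem}\label{thm:lower}
For each $K \geq 3$ there are a four point space $X$, a point $x \in X$, and
positive semidefinite kernels $k_\alpha,k_\beta$ with the following property.
For all $t,n,\tau$ and every estimator $\widehat D$ based on $n$ samples,
there is a $\mu$ satisfying Assumption \ref{as:basic} such that
\[
\big|\widehat D-D^{(t)}(x_\alpha,x_\beta)\big| \geq
\frac{1}{46}\min\Big\{\sqrt K,\ K\sqrt{\frac{t\tau}{n}}\Big\}
\]
with probability at least $e^{-\tau}/4$. The same holds for
$\Dt(\Gamma_\alpha,\Gamma_\beta)$ with the right side divided by $\sqrt K$.
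\end{theorem}

\subsection{Kernels without bottlenecks}

In the example behind Theorem \ref{thm:lower}, two clusters communicate only
through a set of very small measure. The next assumption excludes this. It
asks that two points with a common neighbor be joined by many short paths.

\begin{assumption}\label{as:paths}
There are $B \geq 1$, $r \in \N$ and a nonincreasing function
$H:\N \to (0,K]$ such that each kernel $k=k_\alpha$ has the following
properties.
\begin{enumerate}
\item We have $m \leq B$. There is a symmetric measurable
$w:X \times X \to [0,K]$ such that, for all $x,y,z$,
\[
k(x,z)k(z,y) \leq Kw(x,y), \quad
\int k(x,u)k(u,y)\,d\mu(u) \leq Bw(x,y), \quad
\int w(x,u)\,d\mu(u) \leq B.
\]
\item For all $x,y$ there are sets $W_1,\ldots,W_{2r-1}$, each of measure at
least $1/(BK)$, such that
\[
\prod_{i=1}^{2r}\frac{k(z_{i-1},z_i)}{K} \geq \frac{w(x,y)}{BK}
\quad\text{whenever } z_0=x,\ z_{2r}=y \text{ and } z_i \in W_i \text{ for } 0<i<2r.
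\]
\item We have $H(1)=K$, and $q^{(t)} \leq H(t) \leq BH(2t)$ for all $t$.
\end{enumerate}
\end{assumption}

The third item is no restriction, since $H \equiv K$ is allowed. It records
any decay that the kernel may have. The diffusion distances at time $t$ are
at most $2\sqrt{BH(t)}$. The assumption involves no smoothness, and it allows
the graph to be disconnected.

\begin{theorem}\label{thm:uniform}
Suppose that Assumptions \ref{as:basic} and \ref{as:paths} hold. There are
$C,c$, depending only on $B$ and $r$, such that if
\[
\delta \triangleq \log^4(eK)\sqrt{\frac{K(\tau+\log n)}{n}} \leq c,
\]
then each of the following holds with probability at least $1-Ce^{-\tau}$.
\begin{enumerate}
\item For a given kernel $k=k_\alpha$, simultaneously for all $t \in \N$ and
all sample points $x,y$,
\[
|a_n^{(t)}(x,y)-a^{(t)}(x,y)| \leq C\delta H(t), \qquad
\|a_n^{(t)}(x,\cdot)-a^{(t)}(x,\cdot)\|_{\mu_n} \leq C\delta\sqrt{H(t)}.
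\]
\item For a given kernel and a given bounded measurable $f$,
\[
\sup_{t \in \N}\max_{i \leq n}|P_n^tf(x^{(i)})-P^tf(x^{(i)})| \leq C\delta\|f\|_\infty.
\]
\item For a given $t \in \N$, we have
$\max_{i,j}E_{ij}(t)+\mathcal{E}(t) \leq C\delta\sqrt{H(t)}$.
\end{enumerate}
\end{theorem}

\subsection{Kernels bounded from below}

A symmetric measurable kernel with $1 \leq k \leq K$ satisfies Assumption
\ref{as:paths} with $w \equiv H \equiv K$, $r=1$, $W_1=X$ and $B=K^2$. A
little regularity then removes the factor $\log n$. We say that a class of
measurable functions has \emph{exponent} $\gamma \geq 1$ if, for every
$0<s \leq 1$, it contains an $s$-net for the sup norm with at most
$(2/s)^\gamma$ elements.

\begin{theorem}\label{thm:below}
Suppose that each kernel $k=k_\alpha$ is symmetric and measurable, that
$1 \leq k \leq K$, and that $\{k(x,\cdot):x \in X\}$ has exponent $\gamma$.
Then, for every $n$, with probability at least $1-Ce^{-\tau}$,
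\[
\sup_{t \in \N}\Big(\max_{i,j}E_{ij}(t)+\mathcal{E}(t)\Big)
\leq C(K)\sqrt{\frac{\gamma+\tau}{n}}.
\]
\end{theorem}

\begin{remark}
This contains both sampling theorems of \cite{CH}. There the kernels can be
rescaled so that $1 \leq k \leq K$, their first derivatives are bounded, and
$X \subset \R^d$ is bounded and satisfies the cone condition. For small $s$,
the cone at $x$ contains a point $z$ of the lattice $cs\mathbb{Z}^d$ with
$|x-z| \leq s$. The segment from $x$ to $z$ lies in $X$, so
$\|k(x,\cdot)-k(z,\cdot)\|_\infty \leq Cs$. Here $c$ and $C$ depend on $X$ and
$k$. Hence the exponent is finite.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Kernels of small bandwidth}

Let $(X,\dist)$ be a metric space, $\mu$ a Borel probability measure, and
$\Lambda \geq 1$. Suppose that each ball of radius $s \leq 1$ has measure
between $s^d/\Lambda$ and $\Lambda s^d$, and that any $x,y$ are joined by a
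curve of length at most $\Lambda\dist(x,y)$. Examples include compact
connected manifolds, bounded Lipschitz domains and the Sierpi\'nski gasket,
with any measurable density bounded above and below. For changing data the
metric may depend on $\alpha$. For $0<\eps \leq 1$ let
\[
k(x,y) \triangleq Kh(\dist(x,y)/\eps), \qquad K \triangleq \kappa\eps^{-d}.
\]
Here either $h(s)=e^{-s^2/4}$, or $h$ is measurable and
$\Lambda^{-1}\mathbf{1}_{[0,1/\Lambda]} \leq h \leq \mathbf{1}_{[0,1]}$. The
constant $\kappa=\kappa(\Lambda,d)$ is chosen so that $m \geq 1$.

\begin{proposition}\label{prop:geometric}
These kernels satisfy Assumption \ref{as:paths} with $H \equiv K$ and with
$B,r$ depending only on $\Lambda$ and $d$. Suppose in addition that $X$ is a
closed connected smooth $d$-dimensional submanifold of Euclidean space, with
the Euclidean distance and a density bounded above and below. Then one may take
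\[
H(t)=\min\big\{K,\ C(1+(t\eps^2)^{-d/2})\big\},
\]
with $C$ independent of $\eps$ and $t$.
\end{proposition}

\begin{proof}
For the Gaussian take $w(x,y)=Ke^{-\dist(x,y)^2/(16\eps^2)}$. Since
$\dist(x,z)^2+\dist(z,y)^2 \geq \dist(x,y)^2/2$, we have
\[
k(x,z)k(z,y) \leq Kw(x,y)\,e^{-\dist(x,z)^2/(8\eps^2)}.
\]
In the other case take $w=K\mathbf{1}_{\{\dist \leq 2\eps\}}$. The same bound
then holds with last factor $\mathbf{1}_{\{\dist(x,z) \leq \eps\}}$. The upper
volume bound now gives the first item of the assumption.

For the second item let $r=\lceil 4\Lambda^2\rceil$. Divide the curve from $x$
to $y$ into $2r$ arcs of equal length, and let $W_i$ be the balls of radius
$\eps/(4\Lambda)$ around the division points. Each step has length at most
$\Lambda\dist(x,y)/(2r)+\eps/(2\Lambda)$. The product is therefore at least
$e^{-4r}w(x,y)/K$ in the Gaussian case, and at least $\Lambda^{-2r}w(x,y)/K$
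in the other.

On a manifold we use Nash's argument \cite{Nash}. Put $\nu=m\mu$. Then
\[
\|g\|_\nu^2-\|Pg\|_\nu^2=\frac12\iint q^{(2)}(x,y)(g(x)-g(y))^2\,d\nu(x)\,d\nu(y),
\]
and $q^{(2)}(x,y) \geq c\eps^{-d}$ when $\dist(x,y) \leq \eps/(2\Lambda)$.
Cover $X$ by finitely many bi-Lipschitz images of a cube. Given
$\eps \leq s \leq 1$, divide each cube into subcubes of side comparable to
$s$. Divide these into cells of side comparable to $\eps$, so small that
points of equal or adjacent cells are within distance $\eps/(2\Lambda)$. The
form above controls the variances within cells and the differences between
averages over adjacent cells. The grid $\{1,\ldots,N\}^d$ has Poincar\'e
constant $O(N^2)$. Applying this to the cell averages in each subcube gives
\[
\|g\|_\nu^2 \leq C_1(s/\eps)^2\big(\|g\|_\nu^2-\|Pg\|_\nu^2\big)
+C_1s^{-d}\|g\|_{L^1(\nu)}^2,
\]
where we may take $C_1 \geq \kappa$.

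Let $g=q^{(t)}(x,\cdot)$ and $y_t=\|g\|_\nu^2=q^{(2t)}(x,x) \leq K$. The
sequence $y_t$ is nonincreasing. While $y_t \geq 2C_1$, the choice
$s=(2C_1/y_t)^{1/d}$ gives $y_t-y_{t+1} \geq c\eps^2y_t^{1+2/d}$, and hence
$y_{t+1}^{-2/d}-y_t^{-2/d} \geq c\eps^2$. Thus
$y_t \leq C(1+(t\eps^2)^{-d/2})$. By the Cauchy--Schwarz inequality the same
bound holds for $q^{(2t)}$ off the diagonal, and then for $q^{(2t+1)}$.
\end{proof}

For these kernels and $\tau=10\log n$, Theorem \ref{thm:uniform} applies with
$\delta \leq C\delta_*$, where
\[
\delta_* \triangleq \frac{(\log n)^{9/2}}{\sqrt{n\eps^d}}.
\]
The sampled diffusion is therefore accurate at all times as soon as the
typical number of neighbors, $n\eps^d$, is large compared with $(\log n)^9$.

\subsection{The heat semigroup and the heat kernel}

Let $X$ be a manifold as in Proposition \ref{prop:geometric}, of volume one.
Let $\mu$ be the volume measure and $h(s)=e^{-s^2/4}$. Write $\Delta$ for the
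Laplace--Beltrami operator and $\mathcal{H}_T$ for the kernel of $e^{T\Delta}$.

\begin{corollary}\label{cor:heat}
Fix $0<T_0<T_1$. There are $C,c$, depending only on $X,T_0,T_1$, with the
following property. Let $f$ be bounded and measurable, let $n \geq 2$, and
suppose that $\eps,\delta_* \leq c$. With probability at least $1-Cn^{-10}$,
for all $t \in \N$ and $T=t\eps^2$,
\[
\max_i|P_n^tf(x^{(i)})-e^{T\Delta}f(x^{(i)})|
\leq C\big(\delta_*+\eps^2(T+\log 2t)\big)\|f\|_\infty,
\]
and, whenever $T_0 \leq T \leq T_1$,
\[
\max_{i,j}|n\A^t[i,j]-\mathcal{H}_T(x^{(i)},x^{(j)})|
\leq C\big(\delta_*+\eps^2\log(1/\eps)\big).
\]
For $\eps=n^{-1/(d+4)}$ and $T \leq T_1$, both bounds are of order
$n^{-2/(d+4)}(\log n)^{9/2}$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:uniform} and Proposition \ref{prop:geometric}, only the
deterministic errors remain. For the semigroup we follow \cite{CW}. Let
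$G(x,y)=(4\pi\eps^2)^{-d/2}e^{-|x-y|^2/(4\eps^2)}$. Lemma 2.1 of \cite{CW}
states that, for small $\eps$,
\[
\Big|\int G(x,y)(g(y)-g(x))\,d\mu(y)-(e^{\eps^2\Delta}g-g)(x)\Big|
\leq C\min\{\eps^2\|g\|_\infty,\ \eps^4\|g\|_{C^2}\}.
\]
Since $\int G(x,y)\,d\mu(y)=1+O(\eps^2)$, the same bound holds for
$\|Pg-e^{\eps^2\Delta}g\|_\infty$. Apply it to $g=e^{j\eps^2\Delta}f$ for
$0 \leq j<t$, and use the standard smoothing estimate
$\|e^{s\Delta}f\|_{C^2} \leq C(1+1/s)\|f\|_\infty$. Telescoping gives
\[
\|P^tf-e^{T\Delta}f\|_\infty \leq C\eps^2(T+\log 2t)\|f\|_\infty.
\]

The kernel of $P^t$ with respect to $\mu$ is $(1+O(\eps^2))a^{(t)}$. Taking
the supremum over $f$, we get
$\|a^{(t)}(x,\cdot)-\mathcal{H}_T(x,\cdot)\|_{L^1(\mu)} \leq C\eps^2\log(1/\eps)$
for $T \leq T_1$. Both kernels are symmetric, have the semigroup property, and
are bounded by $C$ when $T \geq T_0/3$. Writing
$t=\lfloor t/2\rfloor+\lceil t/2\rceil$ and replacing one factor at a time
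turns the $L^1$ bound into a uniform one.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $K$, a sample of size $n$ determines the diffusion distances of an
arbitrary kernel at times $t=o(n)$, and in the worst case at no later times.
In the absence of bottlenecks it determines them at all times.

Some questions remain. For the global distance, our upper and lower bounds
match in $t$, $\tau$ and $n$, but differ by a factor $\sqrt K$. The power of
the logarithm in Theorem \ref{thm:uniform} is unlikely to be optimal, and we
do not claim that the rate in Corollary \ref{cor:heat} is minimax. We have
also not treated the density-corrected normalization or the out-of-sample
extension considered in \cite{CW}.

\appendix

\section{Stability of reversible chains}\label{app:stability}

In this appendix we show that a small relative change in the edge weights of
a reversible chain has a small effect at every time.

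\begin{lemma}\label{lem:stability}
Let $S$ be a Markov matrix on a finite set, reversible with respect to a
positive probability vector $\pi$. Let $Q=S^2$ and $b(x,y)=\pi(x)Q(x,y)$, and
suppose that $Q(x,y) \leq M\pi(y)$ for all $x,y$. Let $b'$ be symmetric and
nonnegative, and let $0<\eta<1$. Suppose that, for all $x$ and all functions $g$,
\[
\sum_y|b'-b|(x,y) \leq \eta\pi(x), \qquad
\sum_{x,y}|b'-b|(x,y)\,|g(x)-g(y)|^2 \leq \eta\sum_{x,y}b(x,y)\,|g(x)-g(y)|^2.
\]
Put $\pi'(x)=\sum_yb'(x,y)$ and $Q'(x,y)=b'(x,y)/\pi'(x)$. Then
\[
\sup_{t \geq 0}\|(Q')^t-Q^t\|_{\ell^\infty \to \ell^\infty} \leq C\eta\log^3(eM).
\]
\end{lemma}

\begin{proof}
Let $p=2+\log M$. For complex $u$ put $\Phi(u)=u|u|^{p/2-1}$ and
$J(u)=\bar u|u|^{p-2}$.

\emph{Two inequalities.} For all complex $u,v$,
\begin{align}
|u-v|\,|J(u)-J(v)| &\leq 4|\Phi(u)-\Phi(v)|^2, \label{eq:el1}\\
|\Phi(u)-\Phi(v)|^2 &\leq 12\Big(\frac{|u|^p+|v|^p}{2}-\Big|\frac{u+v}{2}\Big|^p\Big).
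\label{eq:el2}
\end{align}
To prove these we may take $u=1$ and $v=se^{i\varphi}$ with $0 \leq s \leq 1$.
Put $\rho_a=|1-s^ae^{i\varphi}|$, so that
$\rho_a^2=(1-s^a)^2+2s^a(1-\cos\varphi)$. For $a=1$ and $a=p-1$ we have
$|s^a-s^{p/2}| \leq 1-s^{p/2} \leq \rho_{p/2}$. Hence
$\rho_a \leq 2\rho_{p/2}$ for both values, which gives \eqref{eq:el1}.

Let $\Theta$ denote the bracket in \eqref{eq:el2}. Convexity gives
$|(1+v)/2|^{p/2} \leq (1+s^{p/2})/2$, so $\Theta \geq (1-s^{p/2})^2/4$. The
parallelogram law gives $|(1+v)/2|^2 \leq \frac{1+s^2}{2}(1-\rho_1^2/4)$. Thus
$|(1+v)/2|^p \leq \frac{1+s^p}{2}(1-\rho_1^2/4)$, and
$\Theta \geq \rho_1^2/8$. Since
$\rho_{p/2}^2 \leq (1-s^{p/2})^2+\rho_1^2$, we obtain \eqref{eq:el2}.

\emph{The numerical range of $Q$.} Let $\|\cdot\|$ be the norm of complex
$L^p(\pi)$, and let $u$ now be a function with $\|u\|=1$. Put
\[
\omega=\sum_x\pi(x)\,Qu(x)\,J(u(x)), \qquad
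G=\sum_{x,y}b(x,y)\,|\Phi(u(x))-\Phi(u(y))|^2.
\]
Since $b(x,y)=\sum_z\pi(z)S(z,x)S(z,y)$, Jensen's inequality and
\eqref{eq:el2} give
\[
\|Su\|^p \leq \sum_{x,y}b(x,y)\Big|\frac{u(x)+u(y)}{2}\Big|^p \leq 1-\frac{G}{12}.
\]
Hence $|\omega| \leq \|Qu\| \leq \|Su\| \leq 1-G/(12p)$. For a symmetric matrix
$e$ write
\[
\mathcal{B}(e)=\frac12\sum_{x,y}e(x,y)\big(u(x)-u(y)\big)\big(J(u(x))-J(u(y))\big).
\]
Then $1-\omega=\mathcal{B}(b)$. By \eqref{eq:el1} and the hypothesis,
$|1-\omega| \leq 2G$ and $|\mathcal{B}(b'-b)| \leq 2\eta G$. For
$|\zeta| \geq 1$ we have $G \leq 12p|\zeta-\omega|$, and so
\begin{equation}\label{eq:range}
|\zeta-1|+2G \leq |\zeta-\omega|+4G \leq 49p|\zeta-\omega|.
\end{equation}

\emph{Complex weights.} Let $R=1/(98p\eta)$. We may assume $R>1$, since the
lemma is trivial otherwise. For complex $|z| \leq R$ put
\[
b_z=b+z(b'-b), \qquad \pi_z=\pi+z(\pi'-\pi), \qquad Q_z(x,y)=b_z(x,y)/\pi_z(x).
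\]
Since $|\pi_z-\pi| \leq \pi/2$, the matrix $Q_z$ is holomorphic in $z$. We have
\[
\sum_x\pi_z(x)\,(\zeta-Q_z)u(x)\,J(u(x))
=\zeta-\omega+z\Big[(\zeta-1)\sum_x(\pi'-\pi)(x)|u(x)|^p+\mathcal{B}(b'-b)\Big].
\]
The bracket has modulus at most $\eta(|\zeta-1|+2G)$. By \eqref{eq:range}, the
right side has modulus at least $|\zeta-\omega|/2 \geq |\zeta-1|/(98p)$. The
left side has modulus at most $2\|(\zeta-Q_z)u\|$. Therefore $\zeta-Q_z$ is
invertible for $|\zeta|>1$, and $\|(\zeta-Q_z)^{-1}\| \leq 196p/|\zeta-1|$.

Now take $\rho=1+1/(t+1)$ in the identities
\[
(t+1)Q_z^t=\frac{1}{2\pi i}\oint_{|\zeta|=\rho}\zeta^{t+1}(\zeta-Q_z)^{-2}\,d\zeta,
\qquad
\frac{1}{2\pi}\oint_{|\zeta|=\rho}\frac{|d\zeta|}{|\zeta-1|^2}=\frac{\rho}{\rho^2-1}.
\]
This gives $\|Q_z^t\| \leq Cp^2$ for all $t$ and all $|z| \leq R$. The Schwarz
lemma, applied to $z \mapsto Q_z^t-Q_0^t$ at $z=1$, yields
$\|(Q')^t-Q^t\| \leq Cp^3\eta$.

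\emph{The sup norm.} We have
$\|Qg\|_\infty \leq M^{1/p}\|g\| \leq 3\|g\|$ and
$\|Q'-Q\|_{\ell^\infty \to \ell^\infty} \leq 2\eta$. The lemma follows from
$(Q')^{t+1}-Q^{t+1}=Q\big((Q')^t-Q^t\big)+(Q'-Q)(Q')^t$.
\end{proof}

\section{Proof of the random sampling theorems}\label{app:proofs}

\subsection{Concentration inequalities}

We use Bernstein's inequality in Hilbert space \cite{Pinelis}. Let
$\xi_1,\ldots,\xi_n$ be independent centered vectors with
$\mathbb{E}\|\xi_l\|^2 \leq v^2$, and let $b>0$. Then
\begin{equation}\label{eq:vector}
\mathbb{P}\Big(\Big\|\frac1n\sum_l\xi_l\Big\|>C\Big(v\sqrt{\frac\tau n}+\frac{b\tau}{n}\Big)\Big)
\leq 2e^{-\tau}+\sum_l\mathbb{P}(\|\xi_l\|>b).
\end{equation}
The usual statement is the case $\|\xi_l\| \leq b$. For the general case we
may assume that the last sum is at most one, and truncate at $b$. By the
Cauchy--Schwarz inequality, the sum of the means of the truncated vectors has
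norm at most $v\sqrt n$, which is absorbed in the bound.

In particular, for a bounded function $g$, with probability at least
$1-2e^{-\tau}$,
\begin{equation}\label{eq:scalar}
|\mu_ng-\mu g| \leq C\big(\|g\|_\mu\sqrt{\tau/n}+\|g\|_\infty\tau/n\big).
\end{equation}
For nonnegative numbers, $|A_1^2-A_2^2| \leq sA_2+s^2$ implies
$|A_1-A_2| \leq 2s$. Taking $g=F^2$ therefore gives, with the same probability,
\begin{equation}\label{eq:norm}
\big|\|F\|_{\mu_n}-\|F\|_\mu\big| \leq C\|F\|_\infty\sqrt{\tau/n}.
\end{equation}
Taking $g=k(x,\cdot)$ gives, under Assumption \ref{as:basic} and for $K\tau \leq n$,
\begin{equation}\label{eq:degree}
\theta(x) \triangleq |m_n(x)/m(x)-1| \leq C\sqrt{K\tau/n}.
\end{equation}
These three bounds remain valid conditionally on two of the sample points, on
which $g$, $F$ and $x$ may depend. Indeed, resampling those points changes
$\mu_ng$ by at most $4\|g\|_\infty/n$.

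We also use the decoupling inequality of \cite{PM}. Let $(Z_j)$ be independent
random variables, $(Z_j')$ an independent copy, and $f_{jl}$ measurable
functions with values in a Banach space. Then, for all $s>0$,
\begin{equation}\label{eq:decouple}
\mathbb{P}\Big(\Big\|\sum_{j \neq l}f_{jl}(Z_j,Z_l)\Big\| \geq s\Big)
\leq C\,\mathbb{P}\Big(C\Big\|\sum_{j \neq l}f_{jl}(Z_j,Z_l')\Big\| \geq s\Big).
\end{equation}

Finally, define the row error
$e_\alpha(x) \triangleq \|a_{\alpha,n}^{(t)}(x,\cdot)-a_\alpha^{(t)}(x,\cdot)\|_{\mu_n}$.
Let $F_{ij}=a_\alpha^{(t)}(x^{(i)},\cdot)-a_\beta^{(t)}(x^{(j)},\cdot)$ and
$F_*(x)=D^{(t)}(x_\alpha,x_\beta)$. The triangle inequality gives
\begin{align}
E_{ij}(t) &\leq e_\alpha(x^{(i)})+e_\beta(x^{(j)})
+\big|\|F_{ij}\|_{\mu_n}-\|F_{ij}\|_\mu\big|, \label{eq:red1}\\
\mathcal{E}(t) &\leq \Big(\frac1n\sum_iE_{ii}(t)^2\Big)^{1/2}
+\big|\|F_*\|_{\mu_n}-\|F_*\|_\mu\big|. \label{eq:red2}
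\end{align}

\subsection{Proof of Theorem \ref{thm:general}}

Let $\Omega$ be the event that $\theta \leq 1/2$ at every sample point, for
both kernels. If $C_0$ is large, \eqref{eq:degree} and a union bound give
$\mathbb{P}(\Omega^c) \leq Ce^{-\tau}$. This also holds conditionally on two
sample points, since freezing a third only changes the constant in
\eqref{eq:degree}.

\begin{lemma}\label{lem:row}
Under the hypotheses of Theorem \ref{thm:general}, condition on $x^{(1)}$ and
$x^{(2)}$, and let $x$ be one of them. For each of the two kernels and every
$\lambda \geq 1$,
\[
\mathbb{P}\big(\Omega \cap \{e(x)>CK\sqrt{t\lambda/n}\}\big) \leq Ce^{-\lambda}.
\]
\end{lemma}

\begin{proof}
On $\Omega$, the argument for \eqref{eq:basic} gives
$\|a_n^{(t)}(x,\cdot)\|_{\mu_n}^2 \leq 2K$. If $C_0tK\lambda>n$, the claim
follows from this bound, \eqref{eq:basic} and \eqref{eq:norm}. So assume that
$C_0tK\lambda \leq n$. Then also $2n \geq C_0K(\lambda+\log n)$.

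\emph{Reduction to one-step errors.} Put $u_s=\sqrt{m(x)}\,q^{(s)}(x,\cdot)$
and $v_s=\sqrt{m_n(x)}\,q_n^{(s)}(x,\cdot)$. Then $u_{s+1}=Pu_s$,
$v_{s+1}=P_nv_s$, and $e(x)=\|\sqrt{m_n}\,v_t-\sqrt m\,u_t\|_{\mu_n}$. Since
$P_n$ contracts $L^2(m_n\mu_n)$,
\[
e(x) \leq \|(\sqrt{m_n}-\sqrt m)u_t\|_{\mu_n}+\|v_1-u_1\|_{m_n\mu_n}
+\sum_{s=1}^{t-1}\|P_nu_s-u_{s+1}\|_{m_n\mu_n}.
\]
Let $\xi(y,z) \in \R^{t+1}$ have the coordinates
\[
\frac{k(y,z)\,(u_s(z)-u_{s+1}(y))}{\sqrt{m(y)}} \quad (1 \leq s<t), \qquad
\frac{(k(y,z)-m(y))\,u_s(y)}{\sqrt{m(y)}} \quad (s=1 \text{ and } s=t).
\]
Then $\int\xi(y,z)\,d\mu(z)=0$ for every $y$. Set
\[
R^2=\int\Big|\int\xi(y,z)\,d\mu_n(z)\Big|^2d\mu_n(y).
\]
On $\Omega$ we have $|v_1-u_1| \leq C(\theta(x)+\theta)u_1$ at the sample
points. The Cauchy--Schwarz inequality in $s$ therefore gives
\[
e(x) \leq C\sqrt t\,R+C\theta(x)\|a^{(1)}(x,\cdot)\|_{\mu_n}.
\]
By \eqref{eq:norm} and \eqref{eq:degree}, the last term is at most
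$CK\sqrt{\lambda/n}$ with probability at least $1-Ce^{-\lambda}$. It remains
to prove the same bound for $R$.

\emph{The variances telescope.} Define
\[
U=\sum_{s=1}^tu_s^2, \qquad
V=u_1^2+u_t^2+\sum_{s=1}^{t-1}\big(P(u_s^2)-u_{s+1}^2\big).
\]
By \eqref{eq:basic} we have $mU \leq tK^2$, $\mu U \leq tK$ and
$0 \leq V \leq 2tK^2$. Because $P$ preserves $m\mu$,
\[
\mu V \leq \int Vm\,d\mu=2\|u_1\|_{m\mu}^2 \leq 2K.
\]
By \eqref{eq:norm}, the event
$\Omega_1=\{\mu_nU \leq CtK,\ \mu_nV \leq CK\}$ has probability at least
$1-Ce^{-\lambda}$. Using $k^2 \leq Kk$ and $m \geq 1$, we find
\[
\int|\xi(y,z)|^2d\mu(z) \leq KV(y), \qquad
|\xi(y,z)|^2 \leq 2Kk(y,z)U(z)+4K^2U(y).
\]
Let $b^2=CtK^3$ with $C$ large. On $\Omega_1$ it follows that
$\int|\xi(y,y)|^2d\mu_n(y) \leq b^2$, and that
\begin{equation}\label{eq:column}
\int|\xi(y,z)|^2d\mu_n(y) \leq b^2 \quad\text{whenever } m_n(z) \leq 2m(z).
\end{equation}
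Note that $b\lambda/n \leq CK\sqrt{\lambda/n}$.

\emph{Concentration.} Give $(\R^{t+1})^n$ the norm whose square is the average
of the squared norms of its $n$ blocks. Then $R$ is the norm of the vector
whose $j$th block is $n^{-1}\sum_l\xi(x^{(j)},x^{(l)})$. On
$\Omega \cap \Omega_1$, the terms with $l \in \{1,2,j\}$ contribute at most
$3b/n$. By \eqref{eq:decouple}, in the remaining terms we may replace
$x^{(l)}$ by an independent copy $z^{(l)}$.

Condition on an original sample in $\Omega_1$. The vectors
$(\xi(x^{(j)},z^{(l)})\mathbf{1}_{j \neq l})_j$, for $l \geq 3$, are
independent and centered. Their second moments are at most
$K\mu_nV \leq CK^2$. By \eqref{eq:column}, their norms are at most $b$ unless
$m_n(z^{(l)})>2m(z^{(l)})$. By \eqref{eq:degree}, each of these exceptional
events has probability at most $2e^{-\lambda}/n$ after averaging over the
original sample. Now \eqref{eq:vector} gives the required bound.
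\end{proof}

By \eqref{eq:basic}, $|F_{ij}| \leq K$. Lemma \ref{lem:row}, \eqref{eq:norm}
and \eqref{eq:red1} show that, for all $\lambda \geq 1$ and conditionally on
$x^{(i)},x^{(j)}$,
\[
\mathbb{P}\big(\mathbf{1}_\Omega E_{ij}(t)>CK\sqrt{t\lambda/n}\big) \leq Ce^{-\lambda}.
\]
Taking $\lambda=\tau$ proves the pointwise bound. Integrating the tail gives
$\mathbb{E}\exp(\mathbf{1}_\Omega E_{ii}(t)^2/s^2) \leq 2$ with
$s=CK\sqrt{t/n}$. By convexity the same holds for the average of
$\mathbf{1}_\Omega E_{ii}(t)^2$ over $i$. Markov's inequality now bounds the
first term of \eqref{eq:red2}. The second is bounded by \eqref{eq:norm}, since
$F_* \leq 2\sqrt K$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $X=\{1,2,3,4\}$ and $x=1$. Let $k_\beta$ equal $K/2$ on $\{1,2,3\}^2$, $K$
at $(4,4)$, and zero elsewhere. With $g=(1,-1,0,0)$ and
$0<\vartheta \leq 1/2$, put
\[
k_\alpha=k_\beta+\frac K2\,g \otimes g, \qquad
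\mu^\vartheta=\Big(\frac{1-\vartheta}{K},\ \frac{1-\vartheta}{K},\
\frac{2\vartheta}{K},\ 1-\frac2K\Big).
\]
Both kernels are positive semidefinite, take values in $[0,K]$, and have
degrees $(1,1,1,K-2)$. The function $g$ is orthogonal to every row of
$a_\beta^{(1)}$, and $\|g\|_{\mu^\vartheta}^2=2(1-\vartheta)/K$. Hence
$a_\alpha^{(t)}-a_\beta^{(t)}=\frac K2(1-\vartheta)^{t-1}g \otimes g$, and
\[
D^{(t)}(x_\alpha,x_\beta)=\sqrt{K/2}\,(1-\vartheta)^{t-1/2}, \qquad
\Dt(\Gamma_\alpha,\Gamma_\beta)=(1-\vartheta)^t.
\]

Let $s=\min\{1,\sqrt{Kt\tau/n}\}$, $\vartheta_0=1/(4t)$ and
$\vartheta_1=(1+s)/(4t)$. On $[0,1/(2t)]$ both powers of $1-\vartheta$ above
have derivative at most $-t/4$. Their values at $\vartheta_0$ and
$\vartheta_1$ therefore differ by at least $s/16$. On the other hand,
\[
\mathrm{KL}(\mu^{\vartheta_1}\|\mu^{\vartheta_0})
\leq \chi^2(\mu^{\vartheta_1}\|\mu^{\vartheta_0})
=\frac{2(\vartheta_1-\vartheta_0)^2}{K\vartheta_0(1-\vartheta_0)}
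\leq \frac{s^2}{Kt} \leq \frac\tau n.
\]
By the Bretagnolle--Huber inequality \cite[Chapter 2]{Tsybakov}, the two error
probabilities of any test based on $n$ samples sum to at least
$\frac12e^{-n\mathrm{KL}} \geq \frac12e^{-\tau}$. Apply this to the test that
selects the value nearer to $\widehat D$. Under one of the two measures, with
probability at least $e^{-\tau}/4$, the error is at least $\sqrt{K/2}\,s/32$.
For the global distance the corresponding bound is $s/32$. \qed

\subsection{Proof of Theorem \ref{thm:uniform}}

Constants now depend on $B$ and $r$. We compare each sample with one twice as
large, and then sum the errors. For $l \geq 0$ let $N_l=2^ln$,
$\sigma_l=\mu_{N_l}$ and $Y_l=\{x^{(i)}:i \leq N_l\}$. Put
\[
L_l=\tau+3\log N_{l+1}, \qquad \eta_l=\sqrt{KL_l/N_l}, \qquad
\delta_l=\eta_l\log^3(eK).
\]
Then $\sum_l\delta_l \leq C\delta_0 \leq C\delta/\log(eK)$. Also write
\[
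b_\sigma(x,y) \triangleq \int\frac{k(x,z)k(z,y)}{m(z)}\,d\sigma(z),
\]
so that $b_\mu \leq Bw$.

\emph{Step 1: the good event.} With probability at least $1-Ce^{-\tau}$, the
following hold for all $l$, for $\sigma \in \{\sigma_l,\sigma_{l+1}\}$, and
for all $x,y \in Y_{l+1}$:
\begin{gather}
|m_\sigma(x)-m(x)| \leq C\eta_l, \qquad
|P_\sigma f(x)-Pf(x)| \leq C\eta_l\|f\|_\infty, \label{eq:good1}\\
|b_\sigma(x,y)-b_\mu(x,y)| \leq C\eta_lw(x,y), \qquad
\int w(x,z)\,d\sigma(z) \leq C, \label{eq:good2}\\
w(x,y) \leq Cq_\sigma^{(2r)}(x,y). \label{eq:good3}
\end{gather}
To see this, condition on $x,y$ and use \eqref{eq:scalar} with $L_l$ in place
of $\tau$. This gives \eqref{eq:good1} and \eqref{eq:good2}. For $b_\sigma$,
note that the integrand lies in $[0,Kw(x,y)]$ and has mean at most $Bw(x,y)$.

Since $\eta_l$ is small, \eqref{eq:norm} applied to indicator functions gives
$\sigma(W_i) \geq 1/(4BK)$ for all $i$. Hence the integral of
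$\prod_{i=1}^{2r}k(z_{i-1},z_i)$ over $z_1,\ldots,z_{2r-1}$ with respect to
$\sigma$ is at least $cw(x,y)$. This gives \eqref{eq:good3}, because
\eqref{eq:good1} implies $1/2 \leq m_\sigma \leq 2B$ on $Y_{l+1}$. The total
failure probability is at most
$C\sum_lN_{l+1}^2e^{-L_l} \leq Ce^{-\tau}$.

Almost surely on this event, for all $t$ and all $x,y \in \bigcup_lY_l$,
\begin{equation}\label{eq:limit}
q_{\sigma_l}^{(t)}(x,y) \to q^{(t)}(x,y), \qquad
P_{\sigma_l}^tf(x) \to P^tf(x) \qquad (l \to \infty).
\end{equation}
Indeed, write these quantities as integrals over paths. Replacing
$m_{\sigma_l}$ by $m$ changes the integrand by a factor
$(1+O(\eta_l))^{t+1}$. What remains is a $V$-statistic with a bounded kernel,
to which the strong law of large numbers applies.

\emph{Step 2: alternating between two samples.} Fix $l$. Write
$\sigma=\sigma_l$ and $\sigma'=\sigma_{l+1}$, and let $S=P_\sigma$ and
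$T=P_{\sigma'}$ act on functions on $Y_{l+1}$. Note that $Sg$ depends only on
the values of $g$ on $Y_l$. Each of the following four operators is a
reversible chain. In each row, the weight is a density with respect to the
measure on the state space.
\[
\begin{array}{c|c|c|c}
\text{operator} & \text{state space} & \text{weight of the edge } xy & \text{degree}\\ \hline
S^2 & (Y_l,\sigma) & \int k(x,z)k(z,y)\,m_\sigma(z)^{-1}d\sigma(z) & m_\sigma\\
TS & (Y_l,\sigma) & \int k(x,z)k(z,y)\,m_\sigma(z)^{-1}d\sigma'(z) & m_{\sigma'}\\
T^2 & (Y_{l+1},\sigma') & \int k(x,z)k(z,y)\,m_{\sigma'}(z)^{-1}d\sigma'(z) & m_{\sigma'}\\
ST & (Y_{l+1},\sigma') & \int k(x,z)k(z,y)\,m_{\sigma'}(z)^{-1}d\sigma(z) & m_\sigma
\end{array}
\]
By \eqref{eq:good1} and \eqref{eq:good2}, all four weights are within
$C\eta_lw$ of $b_\mu$. By \eqref{eq:good3} and $0 \leq S^2 \leq I$,
\[
\iint w(x,y)|g(x)-g(y)|^2\,d\sigma(x)\,d\sigma(y)
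\leq C\langle(I-S^{2r})g,g\rangle_{m_\sigma\sigma}
\leq Cr\langle(I-S^2)g,g\rangle_{m_\sigma\sigma}.
\]
The same holds for $T$ and $\sigma'$. Together with the second part of
\eqref{eq:good2}, this verifies the hypotheses of Lemma \ref{lem:stability}
for $(Q,Q')=(S^2,TS)$ and for $(Q,Q')=(T^2,ST)$, with $\eta=C\eta_l$ and
$M=CK$. Thus, for all $j \geq 0$,
\begin{equation}\label{eq:pairs}
\|S^{2j}-(TS)^j\|_{\ell^\infty(Y_l) \to \ell^\infty(Y_l)}
+\|T^{2j}-(ST)^j\|_{\ell^\infty(Y_{l+1}) \to \ell^\infty(Y_{l+1})} \leq C\delta_l.
\end{equation}
The two comparisons are linked by the identities $(TS)^j=T(ST)^{j-1}S$ and
$S(TS)^j=(ST)^jS$. Using the first for $t=2j$ and the second for $t=2j+1$, we
obtain
\begin{equation}\label{eq:key}
\max_{Y_l}|S^tg-T^{t-1}Sg| \leq C\delta_l\max_{Y_l}|g|
\qquad\text{for all } t \geq 1 \text{ and all } g.
\end{equation}
By \eqref{eq:good1} it follows that
$|S^tf-T^tf| \leq C\delta_l\|f\|_\infty$ on $Y_l$. Summing over $l$ and using
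\eqref{eq:limit} proves the second item of the theorem.

\emph{Step 3: the kernels.} With respect to $m_\sigma\sigma$, the operator
$S^t$ has kernel $q_\sigma^{(t)}$. The kernel of the Markov operator
$T^{t-1}S$ is obtained by applying $T^{t-1}$ to $q_\sigma^{(1)}$ in the first
variable. Since $q_\sigma^{(1)}=(1+O(\eta_l))q_{\sigma'}^{(1)}$ and $T$
preserves positivity, this kernel is $(1+O(\eta_l))q_{\sigma'}^{(t)}$,
uniformly in $t$. So \eqref{eq:key} gives
\begin{equation}\label{eq:L1}
\int|q_\sigma^{(t)}(x,z)-q_{\sigma'}^{(t)}(x,z)|\,m_\sigma(z)\,d\sigma(z)
\leq C\delta_l \qquad (x \in Y_l,\ t \geq 1).
\end{equation}

Let $M_l(t)$ and $\Delta_l(t)$ be the maxima over $Y_l \times Y_l$ of
$q_{\sigma_l}^{(t)}$ and of $|q_{\sigma_l}^{(t)}-q_{\sigma_{l+1}}^{(t)}|$,
respectively. The first is nonincreasing in $t$. For $t \leq 2$,
\eqref{eq:good1} and \eqref{eq:good2} give
$\Delta_l(t) \leq C\eta_lK \leq C\delta_lH(t)$.

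For $t \geq 3$ let $s=\lfloor(t-1)/2\rfloor$ and $s'=t-s-1$, so that
$s' \geq s \geq t/4$. For $x,y \in Y_l$ put $g=q_{\sigma'}^{(s)}(x,\cdot)$. Then
\begin{align*}
q_\sigma^{(t)}(x,y)
&=\int q_\sigma^{(s+1)}(x,z)\,q_\sigma^{(s')}(z,y)\,m_\sigma(z)\,d\sigma(z)\\
&=S^{s'}Tg(y)+O(\delta_lM_l(s))
\end{align*}
by \eqref{eq:L1}. By \eqref{eq:key} we may replace $S^{s'}Tg$ by
$T^{s'-1}STg$. By \eqref{eq:pairs} we may then replace $ST$ by $T^2$. Both
replacements cost $O(\delta_lM_{l+1}(s))$. Since
$T^{s'+1}g(y)=q_{\sigma'}^{(t)}(x,y)$, we conclude that
\begin{equation}\label{eq:recursion}
\Delta_l(t) \leq C\delta_l\big(M_l(s)+M_{l+1}(s)\big).
\end{equation}

We claim that, for all $l$ and $t$,
\begin{equation}\label{eq:induction}
\Delta_l(t) \leq C\delta_lH(t), \qquad M_l(t) \leq 2H(t).
\end{equation}
We use induction on $t$, for all $l$ at once. The first bound is known for
$t \leq 2$. For $t \geq 3$ it follows from \eqref{eq:recursion}, the second
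bound at time $s$, and $H(s) \leq B^2H(t)$. Its constant therefore does not
depend on $t$. The second bound follows from the first, because
\eqref{eq:limit} gives $M_l(t) \leq H(t)+\sum_{j \geq l}\Delta_j(t)$ and
$\delta$ is small.

\emph{Step 4: summation.} Summing \eqref{eq:induction} gives
$|q_n^{(t)}-q^{(t)}| \leq C\delta H(t)$ on $Y_0 \times Y_0$. Next let
$x \in Y_0$. Since $\mu_n \leq 2^l\sigma_l$, the bounds \eqref{eq:L1} and
\eqref{eq:induction} give
\[
\|q_{\sigma_l}^{(t)}(x,\cdot)-q_{\sigma_{l+1}}^{(t)}(x,\cdot)\|_{\mu_n}
\leq C\delta_l\min\big\{2^{l/2}\sqrt{H(t)},\ H(t)\big\}
\leq C\delta_l\min\{2^l,K\}^{1/2}\sqrt{H(t)}.
\]
Because $K \leq n$, each term with $2^l \leq K$ is at most
$C\delta_0\sqrt{H(t)}$, and so is the sum of all the other terms. Hence
$\|q_n^{(t)}(x,\cdot)-q^{(t)}(x,\cdot)\|_{\mu_n} \leq C\delta\sqrt{H(t)}$.

On $Y_0 \times Y_0$ we have
$|a_n^{(t)}-a^{(t)}| \leq B|q_n^{(t)}-q^{(t)}|+C\eta_0q_n^{(t)}$. Moreover
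$q_n^{(t)} \leq 2H(t)$ and
$\|q_n^{(t)}(x,\cdot)\|_{\mu_n}^2 \leq 2q_n^{(2t)}(x,x) \leq 4H(t)$. This
proves the first item.

For the third item, note that $|F_{ij}| \leq BH(t) \leq B\sqrt{KH(t)}$ and
$F_* \leq 2\sqrt{BH(t)}$. Apply \eqref{eq:norm} to these $n^2+1$ functions,
with $\tau+2\log n$ in place of $\tau$. Insert the result and the first item
into \eqref{eq:red1} and \eqref{eq:red2}. \qed

\subsection{Proof of Theorem \ref{thm:below}}

We first make \eqref{eq:norm} uniform over a class, by chaining.

\begin{lemma}\label{lem:chain}
Let $\mathcal{F}$ have exponent $\gamma$, and suppose that $|F| \leq 1$ for
all $F \in \mathcal{F}$. With probability at least $1-Ce^{-\tau}$,
\[
\sup_{F \in \mathcal{F}}\big|\|F\|_{\mu_n}-\|F\|_\mu\big| \leq C\sqrt{(\gamma+\tau)/n}.
\]
\end{lemma}

\begin{proof}
For $j \geq 0$ let $G_j$ be the element of a fixed $2^{-j}$-net nearest to
$F$. Put $F_j=(|G_j|-2^{-j})_+$ and $F_{-1}=0$. Then
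$0 \leq F_j \leq |F| \leq F_j+2^{1-j}$. Hence $F^2=\sum_{j \geq 0}g_j$, where
$g_j=F_j^2-F_{j-1}^2$ satisfies $|g_j| \leq 2^{3-j}|F|$.

As $F$ varies, $g_j$ ranges over at most $2^{2\gamma(j+1)}$ functions. Apply
\eqref{eq:scalar} to each of them, with $(2\gamma+\tau)(j+1)$ in place of
$\tau$, and sum over $j$. With probability at least $1-Ce^{-\tau}$ we obtain
$|\|F\|_{\mu_n}^2-\|F\|_\mu^2| \leq s\|F\|_\mu+s^2$ for all $F$, where
$s=C\sqrt{(\gamma+\tau)/n}$. The claim follows as in \eqref{eq:norm}.
\end{proof}

In the error bounds below, constants depend on $K$, and
$\eta=\sqrt{(\gamma+\tau)/n}$. The classes $\{k(x,\cdot)^{1/2}\}_x$ and
$\{(k(x,\cdot)k(\cdot,y)/m)^{1/2}\}_{x,y}$ are bounded by $K$ and have exponent
$C\gamma$. By Lemma \ref{lem:chain} we may therefore assume that
$|m_n-m| \leq C\eta$ and $|b_{\mu_n}-b_\mu| \leq C\eta$ everywhere. Since
\[
P_nPg(x)=\frac{1}{m_n(x)}\int b_{\mu_n}(x,y)g(y)\,d\mu(y),
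\]
and both $P_n$ and $P$ fix constants, we get
$\|(P_n-P)Pg\|_\infty \leq C\eta\osc g$, where $\osc g=\sup g-\inf g$. The
kernel of $P$ with respect to $\mu$ is at least $1/K$, so
$\osc Pg \leq (1-1/K)\osc g$.

Let $u_s=q^{(s)}(x,\cdot)$. The bounds on $m_n$ and $b_{\mu_n}$ give
$\|(P_n-P)u_1\|_\infty \leq C\eta$ directly. For $s \geq 2$ we have
$\|(P_n-P)u_s\|_\infty \leq C\eta(1-1/K)^{s-2}$. Therefore
\[
\|q_n^{(t)}(x,\cdot)-u_t\|_\infty
\leq \|q_n^{(1)}(x,\cdot)-u_1\|_\infty+\sum_{s<t}\|(P_n-P)u_s\|_\infty \leq C\eta.
\]
It follows that the row errors are at most $C\eta$ for all $x$ and $t$.

Finally, for all $x,x'$ and all $t' \geq t$,
\[
\|a^{(t)}(x,\cdot)-a^{(t')}(x',\cdot)\|_\infty
\leq C\|k(x,\cdot)-k(x',\cdot)\|_\infty+C(1-1/K)^{t-1}.
\]
So the bounded class
$\{a_\alpha^{(t)}(x,\cdot)-a_\beta^{(t)}(y,\cdot)\}_{x,y,t}$ has exponent
$C\gamma$. The same is true of the class of functions $F_*$, indexed by $t$.
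Lemma \ref{lem:chain} bounds the last terms of \eqref{eq:red1} and
\eqref{eq:red2} by $C\eta$, for all $i$, $j$ and $t$ at once. \qed

\end{document}
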